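\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[authoryear]{natbib}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\DeclareMathOperator{\supp}{supp}
\newcommand{\lv}{\underline{v}}
\newcommand{\hv}{\bar{v}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Peace Through Sealed Offers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A privately informed disputant makes a take-it-or-leave-it proposal whose rejection starts an all-pay auction. Lu, Lu and Riis studied two protocols, bribing and requesting, each of which yields peace only for some priors. We consider general protocols. If the proposer may announce a list of bribe--request pairs and seal his choice among them, then a peaceful equilibrium satisfying D1 exists for every pair of priors. No protocol without a sealed choice has this property. In contrast, a protocol secures peace if and only if all its proposals amount to requests and the priors satisfy three explicit conditions. We also determine all peaceful bribes and all peaceful requests, correcting the known condition for the former.
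\end{abstract}

\section{Introduction}

A contest burns resources that both contestants would rather keep. If no mediator is at hand, one of them has to propose a settlement, and his proposal may reveal what the prize is worth to him. Which bargaining protocols make peace possible in spite of this, and which guarantee it? \citet{LLR}, hereafter LLR, study these questions when the contest is an all-pay auction and player 1 makes one take-it-or-leave-it proposal to player 2. In their bribing protocol he offers to pay for her exit. In their requesting protocol he asks to be paid for his own. In this paper a protocol is any family of mechanisms in which the proposer is free to adjust a lump-sum side payment.

We keep LLR's notions of peace, which derive from \citet{Zheng}. Peace is \emph{implementable} if some perfect Bayesian equilibrium avoids the auction with probability one. The equilibrium is \emph{robust} if its beliefs satisfy the D1 criterion. It is \emph{secure} if no deviation pays under any belief and any reply consistent with that belief. LLR show that bribes never secure peace and that requests sometimes do. Even implementability is restrictive in their protocols. For instance, both fail when valuations are uniform on $[0,1]$.

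We first characterize security for all protocols (Theorem~\ref{thm:security}). A protocol secures peace if and only if every one of its proposals amounts to a request and the priors satisfy three explicit conditions. Thus the failure of bribes is an instance of a general impossibility, to which requesting is the only exception.

Our main result is that a modest change of protocol removes every condition for implementability (Theorem~\ref{thm:main}). Let player 1 announce a list of bribe--request pairs and put one pair in a sealed envelope. Player 2 either fights or agrees to settle. If she agrees, she opens the envelope and chooses between taking the bribe and paying the request. Under this protocol a robust peaceful equilibrium exists for every pair of priors. The same is true when player 1 may propose any mechanism. A key fact is that each type's payoff in the all-pay auction is jointly convex in the two posteriors. Hence merging the proposals of different types never makes player 2 more expensive to appease.

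Both the envelope and player 2's choice are needed (Theorem~\ref{thm:sharp}). There are priors for which peace fails in every protocol without a sealed message, however rich its menus. There are also priors for which it fails in every protocol that leaves player 2 no choice after she agrees.

Finally, we return to LLR's two protocols and find the exact sets of peaceful bribes and peaceful requests (Theorem~\ref{thm:original}). For requests, only the robust equilibria had been characterized. For bribes, LLR's condition needs a correction, since as stated it excludes some priors for which peace is implementable.

After a review of the literature, Section~\ref{sec:models} sets out the models. Section~\ref{sec:general} treats security, Section~\ref{sec:sealed} sealed offers, and Section~\ref{sec:original} bribes and requests. Section~\ref{sec:conclusion} concludes. The theorems are proved in the appendix.

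\subsection{Related literature}

The closest papers are LLR and \citet{Zheng}. In the latter a mediator proposes a split of the prize, and peace again requires a condition on the priors. Bribing before an auction was introduced by \citet{ES}. The device of offering a bribe and a request together is due to \citet{LLR21}. They show that one openly announced pair always achieves collusion before a second-price auction, and that off-path deviations can upset this separating equilibrium before a first-price auction. Theorem~\ref{thm:sharp} shows that before an all-pay auction no open protocol works for all priors. Theorem~\ref{thm:main} recovers their positive conclusion by sealing the pair.

Letting the proposer choose within his own mechanism is the central idea of the informed-principal theory of \citet{Myerson} and \citet{MT}. Our existence proof follows Myerson's scheme of pooling the proposals and passing to the limit over finite sets of deviations. In those papers types are finite and rejection does not lead to a game between two privately informed players. When it does, rejection is itself a signal \citep{CPal}, and full participation may entail a loss of generality \citep{CPet}. \citet{BS} restore full participation and pooling with a device that releases information after a veto. We show that the all-pay auction needs no such device, and we obtain existence with a continuum of types and D1 beliefs. \citet{Balzer} studies general collusive proposals before first- and second-price auctions.

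For the continuation auction we rely on \citet{AL}, \citet{Zheng} and the explicit solution of \citet{Ding}, who also proves the stochastic-dominance comparisons that we use. For unrestricted mechanisms we use a theorem of \citet{GKRS}, in the way introduced to mechanism design by \citet{GGKMS}.

\section{The models}\label{sec:models}

Player 1 (he) and player 2 (she) are risk neutral and contest one object. Their valuations are independent. As in LLR, the prior $F_i$ is atomless with support $V_i=[\lv_i,\hv_i]$, where $0\le\lv_i<\hv_i$. We do not need densities. Spaces of measures carry the topology of weak convergence, and $\delta_v$ is the point mass at $v$. When the all-pay auction is played under beliefs $G$ about player 1 and $H$ about player 2, let $U_i(v|G,H)$ be the supremum of the payoffs available to type $v$ of player $i$.

A \emph{settlement} $(q,t)\in[0,1]\times\mathbb R$ gives the object to player 1 with probability $q$ and to player 2 otherwise, and has player 2 pay $t$ to player 1. The payoffs are $qv_1+t$ and $v_2-(qv_2+t)$. A bribe $b$ is the settlement $(1,-b)$, and a request $r$ is $(0,r)$. A \emph{menu} is a nonempty compact set of settlements.

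A \emph{proposal} $M=(S_1,S_2,K)$ consists of compact metric message spaces and menus $K(s_1,s_2)$ that vary continuously in the Hausdorff metric. We require that $S_2$ be finite or that $K$ be single-valued. This covers all menus and all finite or continuous game forms whose outcomes are settlements. Player 1 announces $M$ and seals a message $s_1$. If player 2 rejects, the seal stays closed and the auction is played. If she accepts, she sends $s_2$, the seal is opened, and she picks a settlement from $K(s_1,s_2)$.

Let $M+c$ be $M$ with every transfer raised by $c$. A \emph{protocol} is a nonempty set of proposals that contains $M+c$, for all $c\in\mathbb R$, whenever it contains $M$. For large $c$, every type rejects $M+c$ under every belief; we call this \emph{declaring war}. A protocol is \emph{open} if $S_1$ is always a singleton. The bribing and requesting protocols are open.\footnote{Allowing negative amounts changes nothing in LLR's models. A negative bribe meets full rejection, which is also a consistent reply to the zero bribe, and a negative request never pays.}

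After seeing $M$, player 2 holds a belief $\gamma$ on $V_1\times S_1$, with marginals $G$ and $\sigma$. By accepting, type $y$ obtains $y-\ell_M(y|\sigma)$, where
\[
\ell_M(y|\sigma):=\min_{s_2}\int\min_{(q,t)\in K(s_1,s_2)}(qy+t)\,d\sigma(s_1).
\]
This function is concave in $y$, with slope in $[0,1]$. A \emph{consistent reply} to $\gamma$ is a pair $(\rho,H)$. Here $\rho$ is a joint distribution of her type and her action (rejection or a message $s_2$) with marginal $F_2$, and $H$ is a belief on $V_2$, such that:
\begin{enumerate}[label=(\roman*).]
\item almost every type acts optimally, given that rejection yields $U_2(\cdot|G,H)$;
\item $H$ is the distribution of the rejecting types if the rejection probability $p$ is positive.
\end{enumerate}
Let $\Gamma(v,s_1,\rho)$ be the integral of $qv+t$ over the accepting types when $s_1$ has been sealed. The reply gives type $v$ of player 1 the payoff
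\begin{equation}\label{eq:e}
e(v)=\max_{s_1}\Gamma(v,s_1,\rho)+p\,U_1(v|G,H),
\end{equation}
which is convex with slope in $[0,1]$. Let $E_M$ be the set of all such functions, over all beliefs and consistent replies.

An \emph{equilibrium} assigns a belief and a consistent reply, and hence a payoff $e_M$, to each proposal. It also gives player 1 a possibly mixed strategy under which each type attains $\pi(v):=\sup_Me_M(v)$. The beliefs must be conditional distributions of $(v_1,s_1)$ given the proposal made. The equilibrium is \emph{peaceful} if rejection has probability zero. A peaceful equilibrium is \emph{secure} if
\begin{enumerate}[label=(\alph*)]
\item almost surely, no type of player 2 gains by rejecting the proposal made, for any $H$;
\item $e\le\pi$ for all $e\in E_M$ and all proposals $M$ that are made with probability zero.\footnote{In an open protocol, $M$ and $M+c$ with $c\neq0$ cannot both be used in a peaceful equilibrium. Our proof then needs (b) only for proposals that no type makes.}
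\end{enumerate}

For the D1 criterion \citep{CS}, let $E$ be a compact set of continuous deviation payoffs and $\pi$ a continuous equilibrium payoff. Type $v'$ \emph{dominates} type $v$ if
\[
\{e\in E:e(v)\ge\pi(v)\}\subsetneq\{e\in E:e(v')>\pi(v')\}.
\]
Let $N(E,\pi)$ be the set of undominated types. A peaceful equilibrium is \emph{robust} if two conditions hold. First, after each unused proposal $M$, the belief is carried by types in $N(E_M,\pi)$, each paired with a seal that is optimal for it. Second, after each proposal that is accepted with probability one, $H$ is carried by $N(E^G,u)$. Here $u$ is player 2's acceptance payoff and $E^G$ is the set of functions $U_2(\cdot|G,\hat H)$, as $\hat H$ ranges over all beliefs.

\subsection{Preliminaries}

For a belief $G$ define
\[
\tau_G(z):=\int_{(z,\infty)}\frac{dG(v)}{v},\qquad T_G:=\tau_G(0),\qquad
W_G(s):=\int_0^\infty\min\{s,\tau_G(z)\}\,dz .
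\]
Then $W_G$ is concave and $W_G\le\int_0^\infty\tau_G=1-G(\{0\})$. Its right derivative $w_G$ is the nonincreasing inverse of $\tau_G$, and it vanishes from $T_G$ onward. The positive types can therefore be indexed by a \emph{rank} $s\in[0,T_G)$, which has density $w_G(s)$ and valuation $w_G(s)$.

Suppose that neither belief has an atom at zero. In this notation, Theorem 1 of \citet{Ding} says that the auction has a unique equilibrium distribution of types and bids, in which rank $s$ of either player bids $\int_s^\infty w_Gw_H$. An atom at zero is possible only if $\lv_i=0$, and it can destroy existence under a fair coin. In that case we let type zero bid zero and concede ties to positive types, and we use the same strategies. The highest bid is
\[
x(G,H):=\int_0^\infty w_G(s)w_H(s)\,ds .
\]

\begin{lem}\label{lem:auction}
We have $U_2(y|G,H)=y-L(y|G,H)$ and $U_1(y|G,H)=y-L(y|H,G)$, where
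\begin{equation}\label{eq:L}
L(y|G,H):=\int_0^yW_G(\tau_H(z))\,dz=\int_0^y\!\!\int_0^\infty\min\{\tau_G(a),\tau_H(z)\}\,da\,dz .
\end{equation}
Furthermore,
\begin{enumerate}[label=(\roman*).]
\item $L$ is continuous in $(y,G,H)$ and jointly concave in $(G,H)$;
\item $L$ is concave in $y$, equals $x(G,H)$ for $y\ge\max\supp H$, and below that point is either strictly increasing or identically zero;
\item $W_G$ and $x(G,H)$ are nondecreasing in the beliefs under first-order stochastic dominance;
\item $W_{\delta_g}(s)=\min\{1,gs\}$, $x(\delta_g,\delta_h)=\min\{g,h\}$, and $L(y|G,\delta_h)=\min\{y,h\}W_G(1/h)$ for $h>0$;
\item $x(G,H)^2\le\E_G[v]\,\E_H[v]$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $T=\min\{T_G,T_H\}$. If type $y$ of player 2 submits the bid of rank $s<T$, she earns
\[
y-\int_0^syw_G-\int_s^\infty w_Gw_H .
\]
Since $w_H$ is nonincreasing, the supremum is $y-\int_0^\infty w_G\min\{y,w_H\}$, which equals $y-L(y|G,H)$ by Fubini's theorem. Each rank below $T$ attains the supremum with its own bid. A rank $s\ge T$ of player 2 exists only if $T=T_G$. It then ties only with type zero and attains the supremum by bidding zero. The argument for player 1 is symmetric. In particular, the strategies form an equilibrium also when there are atoms at zero.

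Concavity in (i) holds because $\tau_G$ is linear in $G$. If $G_n\to G$, then $\tau_{G_n}\to\tau_G$ outside a countable set. Continuity follows by dominated convergence, since the integrand in \eqref{eq:L} is at most $1/z$, vanishes for large $a$, and has inner integral at most one. For (iii), write
\[
W_G(s)=\min_{z\ge0}\Big\{sz+\int_{(z,\infty)}(1-z/v)\,dG(v)\Big\},
\]
and use \eqref{eq:L} and the symmetry of $x$. Parts (ii) and (iv) follow directly from the definitions. Part (v) is the Cauchy--Schwarz inequality, because $\int w_G^2=\E_G[v]$.
\end{proof}

The next two lemmas provide the compactness that we need.

\begin{lem}\label{lem:compact}
$\Gamma$ does not depend on how player 2 breaks ties within menus, and it is continuous in $(v,s_1,\rho)$. The set of triples $(\gamma,\rho,H)$ with $(\rho,H)$ a consistent reply to $\gamma$ is compact, and so is $E_M$.
\end{lem}

\begin{proof}
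In a given menu, all but countably many types have a unique best settlement. Hence for each $s_1$ the best settlement is unique at $\rho$-almost every $(v_2,s_2)$, because $F_2$ is atomless and $S_2$ is finite or $K$ is single-valued. At such a point the chosen settlement is continuous in $(v_2,s_1,s_2)$, by the maximum theorem. Skorokhod's representation and bounded convergence give the continuity of $\Gamma$. By Lemma~\ref{lem:auction}(i), the consistency conditions are closed and \eqref{eq:e} maps triples continuously into $C(V_1)$.
\end{proof}

\begin{lem}\label{lem:D1}
$N(E,\pi)$ is nonempty and has a closed graph in $\pi$. It contains every $v$ such that $e\le\pi$ and $e(v)=\pi(v)$ for some $e\in E$.
\end{lem}

\begin{proof}
Type $v'$ dominates $v$ exactly when $\min\{e(v)-\pi(v),\,\pi(v')-e(v')\}<0$ for all $e\in E$, and both terms are negative for some $e\in E$. As $E$ is compact, this is an open condition on $(v,\pi)$. So the graph is closed. Domination is transitive and irreflexive. If every type were dominated, finitely many types would dominate all types by compactness, and there would be a cycle among them. The last claim is immediate.
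\end{proof}

Finally, we record the replies to a request. Let $F_2^\alpha$ be $F_2$ conditioned on $v_2\le\alpha$, with $F_2^{\lv_2}:=\delta_{\lv_2}$.

\begin{lem}\label{lem:request}
Fix a request $r>0$ and a belief $G$. A reply with positive rejection probability is consistent if and only if the rejecting types form an interval $[\lv_2,\alpha]$ and $x:=x(G,F_2^\alpha)\le r$, with equality when $\alpha<\hv_2$. Type $\hv_1$ then earns
\[
\Phi(\alpha,x):=F_2(\alpha)\hv_1+\big(1-2F_2(\alpha)\big)x .
\]
\end{lem}

\begin{proof}
Type $y$ compares $L(y|G,H)$ with $r$. At $\alpha=\max\supp H$ this gives $x(G,H)\le r$. By Lemma~\ref{lem:auction}(ii), all lower types strictly prefer to reject, and higher types are willing to accept if and only if $x(G,H)=r$. Type $\hv_1$ earns $F_2(\alpha)(\hv_1-x)+(1-F_2(\alpha))r=\Phi(\alpha,x)$.
\end{proof}

\section{The general model}\label{sec:general}

Say that a proposal \emph{amounts to the request} $r$ if the following holds for every belief $\sigma$ and every seal actually chosen: when all types of player 2 accept and then act optimally under $\sigma$, the settlement is $(0,r)$ with probability one. Such a proposal has the same consistent rejection sets and payoffs as the request $r$ itself. Let $\bar X(\alpha):=x(\delta_{\hv_1},F_2^\alpha)$.

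\begin{thm}\label{thm:security}
A protocol secures peace if and only if each of its proposals amounts to a request and
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item $\hv_2\,\E[1/v_1]\le1$;
\item $\hv_1-\lv_1\le\lv_2$;
\item $\Phi(\alpha,\bar X(\alpha))\le\lv_2$ for all $\alpha\in(\lv_2,\hv_2]$.
\end{enumerate}
In every secure equilibrium the settlement is the request $\lv_2$.
\end{thm}

\begin{proof}
See Appendix~\ref{app:security}.
\end{proof}

For the bribing protocol this is Theorem 1 of LLR, and for the requesting protocol (S1)--(S3) restate the combined conditions of their Theorems 3 and 4. The new content is that no other protocol does better. In particular, security is lost for all priors as soon as player 1 may offer one settlement with $q>0$.

The intuition is as follows. A rejector may hope to be taken for type $\lv_2$ and to win with a bid of at most $\lv_2$. So type $v_2$ must receive at least $v_2-\lv_2$. A deviating proposer may hope to be taken for type $\hv_1$, and he then demands more unless some type of player 2 is already held to her payoff against $\hv_1$. The two requirements can be met together only if player 2 always buys the object for $\lv_2$. But she accepts this price securely only from a proposer whose highest type values the object more than she does. That type would exploit any proposal that lets him keep it.

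\section{The sealed-offer model}\label{sec:sealed}

In the \emph{sealed-offer protocol}, player 1 announces any nonempty compact list $S_1\subset\mathbb R^2$ and seals one pair $(b,r)\in S_1$. If player 2 accepts, she chooses from the menu $\{(1,-b),(0,r)\}$. The amounts may have either sign, and acceptance commits her to one of the two options. The protocol involves no mediator and no lottery, and it does not depend on the priors.

\begin{thm}\label{thm:main}
For every pair of priors, a robust peaceful equilibrium exists in
\begin{enumerate}[label=(\roman*).]
\item the sealed-offer protocol;
\item every protocol that contains all proposals in which $S_2$ is a singleton, and in particular the protocol of all proposals.
\end{enumerate}
In this equilibrium all types of player 1 announce the same proposal, and play on the path is pure.
\end{thm}

\begin{proof}
See Appendix~\ref{app:main}.
\end{proof}

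To see why, restrict player 1 to finitely many proposals. This game has an equilibrium, which may involve both signaling and war. A single sealed proposal can give each type of each player the same probability of winning, and each type of player 1 the same payoff, while handing the bids that would have been burned to player 2. Player 1's deviations remain unprofitable, since his payoff has not changed. Player 2's outside option does change, because she no longer learns anything from the proposal. By Lemma~\ref{lem:auction}(i), however, it does not rise if a rejection is met with the average of the earlier rejection beliefs. A compactness argument then covers all deviations at once.

We next show that neither player's move can be dropped.

\begin{thm}\label{thm:sharp}
\leavevmode
\begin{enumerate}[label=(\roman*).]
\item If $\hv_1=1$, $\E[v_1]\le10^{-4}$ and $F_2$ is uniform on $[2,3]$, then no open protocol implements peace.
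\item If $V_1=[1,2]$, $V_2=[0,8]$ and $\E[v_2]<1/8$, then no protocol in which $S_2$ and all menus are singletons implements peace.
\end{enumerate}
\end{thm}

\begin{proof}
See Appendix~\ref{app:sharp}.
\end{proof}

In (i), player 1 is probably very weak, so some open proposal leaves him almost nothing. Suppose that he makes this proposal with a moderately higher demand. If it is often accepted, the weak types gain. If it is usually rejected, then bids must be low, since no rejector spends more on winning than she was asked to concede, and the strong types gain. No belief deters both.

\section{The bribing and requesting models}\label{sec:original}

In these two protocols a peaceful equilibrium pools on one amount, which we call \emph{peaceful}. Let $\mathcal I_2(a):=\E[1/v_2\mid v_2\ge a]$, with $\mathcal I_2(\hv_2):=1/\hv_2$. Writing $[z]^+=\max\{z,0\}$, define
\[
g(a):=a\,[1-\lv_1\mathcal I_2(a)]^+,\qquad \underline X(\alpha):=x(\delta_{\lv_1},F_2^\alpha),
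\]
with $g(0):=0$.

\begin{thm}\label{thm:original}
\leavevmode
\begin{enumerate}[label=(\roman*).]
\item A bribe $\bar b$ is peaceful if and only if
\[
\hv_2-x(F_1,\delta_{\hv_2})\le\bar b\le\lv_1-\max_{a\in V_2}F_2(a)\big(\lv_1-g(a)\big).
\]
\item A request $\bar r$ is peaceful if and only if
\[
\frac{\hv_1}{2}+\max_{\alpha\in V_2}\big[1-2F_2(\alpha)\big]^+\Big[\underline X(\alpha)-\frac{\hv_1}{2}\Big]^+\le\bar r\le x(F_1,\delta_{\lv_2}).
\]
\end{enumerate}
\end{thm}

\begin{proof}
See Appendix~\ref{app:original}.
\end{proof}

If $\lv_1\le\lv_2$, then $\underline X\equiv\lv_1$ and the lower bound in (ii) is $\max\{\lv_1,\hv_1/2\}$.

\begin{rem}
Part (i) follows the reasoning of Theorem 2 of LLR. Their formula omits the positive part in $g$, and so it counts negative bribes as if they could be accepted. The difference matters. Let $F_1$ be uniform on $[0.95,2]$ and $F_2(v)=1-(1-v)^2$ on $[0,1]$. Since $\E[1/v_1]<1$, we have $x(F_1,\delta_1)=1$. So the zero bribe can be accepted by all types, and it is peaceful because no deviation yields more than $v_1$. On the other hand, $\mathcal I_2(0.7)\ge1/0.8$ by Jensen's inequality. Without the positive part, the maximand at $a=0.7$ is at least $0.91\times1.08125>\lv_1$, so the uncorrected condition fails.
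\end{rem}

\section{Conclusion}\label{sec:conclusion}

The freedom to propose has opposite effects on the two notions of peace. A sealed choice among bribe--request pairs makes peace robustly implementable for every pair of priors, while no open protocol does so. Security, on the other hand, survives only if the proposer can do nothing but make requests.

Some questions remain. Our existence proof is not constructive, and we do not know whether all amounts on the equilibrium list can be kept nonnegative. Also, security here quantifies over all beliefs about the seal, as perfect Bayesian equilibrium permits. For protocols that are not open, we have not characterized the weaker notion that admits only beliefs carried by optimal seals.

\appendix
\section*{Appendix}

\section{Proofs for the general model}

\subsection{Proof of Theorem \ref{thm:security}}\label{app:security}

Let $h$ be the point of $V_2$ nearest to $\hv_1$. By Lemma~\ref{lem:auction}(iv), $L(y|\delta_{\hv_1},\delta_h)=\min\{y,\hv_1\}$ on $V_2$. Suppose that under $\rho$ all types accept $M$ and act optimally given $\sigma$. Then $(\rho,\delta_h)$ is a consistent reply to $M+c$ under the belief $\delta_{\hv_1}\otimes\sigma$, provided that
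\begin{equation}\label{eq:undercut}
\ell_M(y|\sigma)+c\le\min\{y,\hv_1\}\quad\text{for all }y\in V_2 .
\end{equation}
In Steps 1--4 we fix a secure equilibrium. For each $M$, requirement (b) applies to $M+c$ for all but countably many $c$.

\emph{Step 1: The outcome.} Consider a proposal $M$ made in equilibrium, outside a null set. Let $G,\sigma$ be the beliefs and $\ell=\ell_M(\cdot|\sigma)$. Requirement (a) with $H=\delta_{\lv_2}$ gives
\begin{equation}\label{eq:cap}
\ell(y)\le x(G,\delta_{\lv_2})\le\min\{\lv_2,\hv_1\}\quad\text{for all }y\in V_2 .
\end{equation}
If \eqref{eq:undercut} held for all small $c>0$, the types who propose $M$ could gain $c$ against an unchanged $\rho$, contrary to (b). Hence $\ell(y_0)\ge\min\{y_0,\hv_1\}$ for some $y_0\in V_2$.

Suppose that $\hv_1\le\lv_2$. Then \eqref{eq:cap} yields $\lv_2W_G(1/\lv_2)=\hv_1$, so $w_G=\hv_1$ on $[0,1/\lv_2)$ and $G$ has an atom at $\hv_1$. This holds for almost every posterior, which is impossible because the posteriors average to $F_1$.

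Thus $\hv_1>\lv_2$. Now \eqref{eq:cap} forces $y_0=\lv_2$ and, as $\ell$ is nondecreasing, $\ell\equiv\lv_2$. The slope of $\ell$ is the probability that player 1 gets the object. So he almost surely does not get it, and his expected receipt is $\lv_2$. Any type can imitate any other, so $\pi$ is almost everywhere constant. By continuity, $\pi\equiv\lv_2$.

\emph{Step 2: Conditions (S1) and (S2).} By declaring war under the belief $\delta_{\lv_1}$, type $\hv_1$ earns at least $\hv_1-\lv_1$. This gives (S2), and hence $\lv_2>0$. Requirement (a) with $H=\delta_{\hv_2}$ and $y=\lv_2$ then gives $W_G(1/\hv_2)=1$, so $T_G\le1/\hv_2$. Averaging over the posteriors yields (S1). Note that (S1) implies $\hv_1>\hv_2$.

\emph{Step 3: Every proposal amounts to a request.} Fix any $M$ in the protocol and put $r(\sigma):=\ell_M(\lv_2|\sigma)$. Let all types accept under $\rho$ and act optimally given $\sigma$. Since $\ell_M$ has slope at most one and $\hv_1>\hv_2$, inequality \eqref{eq:undercut} holds for every $c<\lv_2-r(\sigma)$. Applying (b) and letting $c$ rise to this bound, we obtain $\Gamma(\hv_1,s_1,\rho)\le r(\sigma)$ for all $s_1$. Therefore, for any belief $\hat\sigma$,
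\[
r(\sigma)\ge\E_{\hat\sigma\otimes\rho}[q\hv_1+t]\ge\E_{\hat\sigma\otimes\rho}[q\lv_2+t]\ge r(\hat\sigma),
\]
where the last step uses the definition of $\ell_M$. So $r(\cdot)$ is a constant $r$, and equality holds throughout. Take $\hat\sigma=\delta_{s_1}$. The middle equality gives $q=0$ almost surely. Every settlement available after $s_1$ has $q\lv_2+t\ge r$, so the last equality gives $t=r$ almost surely. Thus $M$ amounts to the request $r$. For the proposals made in equilibrium, $r=\lv_2$ by Step 1.

\emph{Step 4: Condition (S3).} Let $\alpha>\lv_2$ and $H=F_2^\alpha$. For $z<\lv_2$ we have $\tau_H(z)\ge1/\hv_2>1/\hv_1$, and $\tau_H>0$ on $[\lv_2,\alpha)$. By \eqref{eq:L},
\begin{equation}\label{eq:Xbig}
\bar X(\alpha)>\lv_2 .
\end{equation}
The protocol contains a proposal that amounts to the request $\bar X(\alpha)$, and it is made with probability zero. Lemma~\ref{lem:request} with $G=\delta_{\hv_1}$ and requirement (b) give (S3).

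\emph{Step 5: Sufficiency.} Suppose that the conditions hold. By (S1), $\hv_1>\hv_2$, so (S2) gives $m:=\min\{\lv_1,\lv_2\}>0$, and \eqref{eq:Xbig} holds. Using \eqref{eq:Xbig} in (S3) at a point with $0<F_2(\alpha)<1/2$ gives $\hv_1\le2\lv_2$. Together with (S2), this yields $\hv_1-m\le\lv_2$.

Let all types make one proposal that amounts to the request $\lv_2$. For every $H$ and $z<\lv_2$, (S1) gives $\tau_H(z)\ge1/\hv_2\ge T_{F_1}$. Hence $L(y|F_1,H)\ge\lv_2$ on $V_2$, which is (a).

For (b), it suffices to consider type $\hv_1$. A request accepted with probability one is at most $L(\lv_2|G,H)\le\lv_2$. A request rejected with positive probability is at least the highest bid, so it is positive. By Lemmas~\ref{lem:request} and~\ref{lem:auction}(iii), it yields $\Phi(\alpha,x)$ for some $x\in[m,\bar X(\alpha)]$. This is affine in $x$. At $x=\bar X(\alpha)$ it is at most $\lv_2$ by (S3). At $x=m$ it is an average of $\hv_1-m$ and $m$, and both are at most $\lv_2$. Finally, every proposal has some belief and consistent reply, by Lemma~\ref{lem:finite} below with $n=1$. This completes the equilibrium.

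\section{Proofs for the sealed-offer model}

We begin with two lemmas. The first shows that D1 imposes no further constraint on player 2's participation.

\begin{lem}\label{lem:veto}
Let $u\in C(V_2)$. If $u\ge U_2(\cdot|G,\hat H)$ for some $\hat H$, then $u\ge U_2(\cdot|G,H)$ for some $H$ carried by $N(E^G,u)$.
\end{lem}

\begin{proof}
Let $d_H=U_2(\cdot|G,H)-u$. Map $H$ to the set of beliefs carried by $\arg\max d_H$ if $\max d_H>0$, and to those carried by $N(E^G,u)$ otherwise. By Lemma~\ref{lem:D1}, $\arg\max d_H\subset N(E^G,u)$ when $\max d_H=0$. So the correspondence has a closed graph and nonempty convex values. By the Kakutani--Fan--Glicksberg theorem it has a fixed point $H$. It remains to rule out $\max d_H>0$.

In that case $D:=L(\cdot|G,\hat H)-L(\cdot|G,H)\ge d_H>0$ on $\supp H$. Since $D(0)=0$, we have $0\notin\supp H$, so $T_H<\infty$ and $\int\tau_H=1$. Below $\supp H$ and on each of its gaps, $L(\cdot|G,H)$ is affine, so $D$ is concave there. Above $\supp H$, $D$ is nondecreasing. Hence $D>0$ on $(0,\hv_2]$.

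Positivity near zero requires $W_G(\tau_{\hat H}(z))>W_G(T_H)$ for some $z$, so $w_G(T_H)>0$. Thus $\kappa(z):=1/w_G(\tau_H(z))$ is positive, bounded and nonincreasing. Concavity of $W_G$ gives $\kappa D'\le\tau_{\hat H}-\tau_H$ almost everywhere. Integrating by parts,
\[
0<\kappa(\hv_2)D(\hv_2)+\int_0^{\hv_2}D\,d(-\kappa)=\int_0^{\hv_2}\kappa D'\le\int\tau_{\hat H}-\int\tau_H\le0,
\]
a contradiction.
\end{proof}

Say that a triple $(\gamma,\rho,H)$ \emph{deters $M$ at $\pi$} if $(\rho,H)$ is a consistent reply to $\gamma$, its payoff satisfies $e\le\pi$, and $\gamma$ is carried by types in $N(E_M,\pi)$ paired with optimal seals. By Lemmas~\ref{lem:compact} and~\ref{lem:D1}, the set of $\pi\in C(V_1)$ at which some triple deters $M$ is closed.

\begin{lem}\label{lem:finite}
For any proposals $M_1,\dots,M_n$ there are triples $(\gamma_k,\rho_k,H_k)$, with payoffs $e_k$ and type marginals $G_k$, and weights $\lambda_k\ge0$ such that, for $\pi=\max_ke_k$:
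\begin{enumerate}[label=(\roman*).]
\item the $k$th triple deters $M_k$ at $\pi$;
\item $\sum_k\lambda_kG_k=F_1$, and $e_k=\pi$ on $\supp G_k$ whenever $\lambda_k>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $S_1^k$ be the set of seals in $M_k$. Consider profiles $(\mu_k,\nu_k,\rho_k)_{k\le n}$. Here the $\mu_k$ are measures on $V_1\times S_1^k$ whose type marginals sum to $F_1$, each $\nu_k$ is a probability measure on $V_1\times S_1^k$, and $\rho_k$ is a strategy of player 2 after $M_k$. The profiles form a compact convex set. Let $\lambda_k$ be the mass of $\mu_k$. Let $R_k$ be the measure of rejecting types under $\rho_k$, and $p_k$ its mass. For $\epsilon>0$ put
\begin{equation}\label{eq:perturb}
\gamma_k=\frac{\mu_k+\epsilon\nu_k}{\lambda_k+\epsilon},\qquad H_k=\frac{R_k+\epsilon F_2}{p_k+\epsilon}.
\end{equation}
Define $e_k$ by \eqref{eq:e}, and let $\pi=\max_ke_k$. All these objects are continuous in the profile.

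Map a profile to the set of profiles $(\hat\mu_k,\hat\nu_k,\hat\rho_k)_k$ such that:
\begin{itemize}
\item $\hat\mu_k$ is carried by types with $e_k=\pi$, paired with optimal seals;
\item $\hat\nu_k$ is carried by types in $N(E_{M_k},\pi)$, paired with optimal seals;
\item $\hat\rho_k$ is optimal given $\gamma_k$ and $H_k$.
\end{itemize}
The values are convex, and they are nonempty by measurable selection and Lemma~\ref{lem:D1}. The graph is closed by Lemmas~\ref{lem:auction}(i), \ref{lem:compact} and~\ref{lem:D1}. So there is a fixed point.

Let $\epsilon\to0$ along a sequence on which the fixed points and the beliefs \eqref{eq:perturb} converge. In the limit $\mu_k=\lambda_k\gamma_k$, $R_k=p_kH_k$, and the three conditions persist. This gives consistency and (ii). Moreover, $\gamma_k$ is carried by optimal seals and by types in $\{e_k=\pi\}\cup N(E_{M_k},\pi)$, since this closed condition holds for each $\epsilon$. As $e_k\in E_{M_k}$ and $e_k\le\pi$, Lemma~\ref{lem:D1} shows that the first set lies in the second. This gives (i).
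\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{app:main}

\emph{Step 1: A compact set of outcomes.} Consider quadruples $(\pi,u,Q,H)$. Here $\pi$ and $u$ are nonnegative convex functions on $V_1$ and $V_2$ with slopes in $[0,1]$, $Q:V_1\times V_2\to[0,1]$ is measurable, and $H$ is a belief on $V_2$. Let $\mathcal A$ be the set of quadruples such that
\begin{gather}
\int Q\,dF_2=\pi'\quad F_1\text{-a.e.},\qquad \int Q\,dF_1=1-u'\quad F_2\text{-a.e.},\label{eq:A1}\\
\E[\pi(v_1)+u(v_2)]\le\E[Qv_1+(1-Q)v_2],\label{eq:A2}\\
u\ge U_2(\cdot|F_1,H).\label{eq:A3}
\end{gather}
In case (i) of the theorem we also require
\begin{equation}\label{eq:A4}
Q(v_1,v_2)=\mathbf 1\{F_2(v_2)<\pi'(v_1)\}\quad\text{a.e.}
\end{equation}
Give $\pi$ and $u$ the uniform topology, and $Q$ the weak$^*$ topology of $L^\infty(F_1\otimes F_2)$. By \eqref{eq:A2}, $\pi$ and $u$ are uniformly bounded. When convex functions converge uniformly, their derivatives converge outside a countable set. As the priors are atomless, \eqref{eq:A1} and \eqref{eq:A4} are closed conditions. So are \eqref{eq:A2} and \eqref{eq:A3}. By the Arzel\`a--Ascoli and Banach--Alaoglu theorems, $\mathcal A$ is compact.

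Let $\mathcal A_M\subset\mathcal A$ be the closed set of quadruples for which some triple deters $M$ at $\pi$. Steps 2 and 3 show that any finitely many of these sets intersect.

\emph{Step 2: Merging finitely many proposals.} Take finitely many proposals, add a declaration of war so that $\pi\ge0$, and apply Lemma~\ref{lem:finite}. Let player 1 propose $M_k$ with probability $\lambda_k$, with type and seal distributed as $\gamma_k$, and let player 2 reply with $\rho_k$. Let $u_k$ be her optimal payoff after $M_k$, and put
\[
u=\sum_k\lambda_ku_k,\qquad H=\sum_k\lambda_kH_k .
\]
Let $Q(v_1,v_2)$ be the probability that player 1 gets the object, whether by settlement or in the auction.

The payoff from a fixed complete plan is affine in a player's valuation, with slope equal to the probability of getting the object. So for almost every type, every plan that is used has winning probability $\pi'(v_1)$ or $u_k'(v_2)$, respectively. This gives \eqref{eq:A1}. The two sides of \eqref{eq:A2} differ by the expected bids, so \eqref{eq:A2} holds. Since player 2 can always reject, Lemma~\ref{lem:auction}(i) gives
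\[
u\ge\sum_k\lambda_kU_2(\cdot|G_k,H_k)\ge U_2(\cdot|F_1,H),
\]
which is \eqref{eq:A3}.

\emph{Step 3: Condition \eqref{eq:A4} for sealed offers.} Fix $k$ with $\lambda_k>0$. Then $G_k\le F_1/\lambda_k$ as measures, so $G_k$ is atomless. We claim that, given player 2's type, action and bid, the types of player 1 who get the object form an upper interval, up to null sets.

After a rejection this holds because bids are nondecreasing in types and ties have probability zero. For an acceptance, let $A$ be the measure of accepting types, which is atomless. The pair $(b,r)$ gives player 1 the object when $v_2<b+r$. Thus $\xi:=A((-\infty,b+r])$ is the slope of $\Gamma(\cdot,(b,r),\rho_k)$. For an optimal pair it is a subgradient of $\max_{s_1}\Gamma(\cdot,s_1,\rho_k)$. Outside a countable set, it is therefore a nondecreasing function $\xi(v_1)$. Since $A$ is atomless, the events $v_2<b+r$ and $A((-\infty,v_2])<\xi(v_1)$ coincide almost surely. This proves the claim.

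By Step 2, the complement of the upper interval has $G_k$-measure $u_k'(v_2)$. So, almost surely, player 1 gets the object after $M_k$ exactly when $u_k'(v_2)<G_k(v_1)$. For fixed $v_1$ this describes a lower interval of types $v_2$, because $u_k$ is convex. Its $F_2$-measure is $\pi'(v_1)$, again by Step 2. Hence it agrees with $\{F_2(v_2)<\pi'(v_1)\}$ up to a null set. This does not depend on $k$, and \eqref{eq:A4} follows.

By compactness, some $(\pi,u,Q,H)$ belongs to $\mathcal A_M$ for every $M$ in the protocol. Fix this quadruple.

\emph{Step 4: The equilibrium proposal.} In case (i), for each interior $v$ at which $\pi$ is differentiable, put
\[
y(v)=F_2^{-1}(\pi'(v)),\qquad r(v)=\pi(v)-\pi'(v)\big(v-y(v)\big),\qquad b(v)=y(v)-r(v).
\]
Let the list $M^*$ be the closure of this bounded set of pairs, and put $\hat Q=Q$. If all types of player 2 accept, the pair of type $v$ gives any type $\hat v$ the payoff
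\begin{equation}\label{eq:tangent}
\pi(v)+\pi'(v)(\hat v-v).
\end{equation}

In case (ii) we use the following theorem of \citet{GKRS}. If a measurable function from $[0,1]^2$ to $[0,1]$ has nondecreasing one-dimensional marginals, then some function from $[0,1]^2$ to $[0,1]$ that is nondecreasing in each coordinate has the same marginals almost everywhere. In the coordinates $F_1(v_1)$ and $1-F_2(v_2)$, it gives a function $\hat Q$ that satisfies \eqref{eq:A1} and is nonincreasing in $v_2$. For each $v$ with $\int\hat Q(v,\cdot)\,dF_2=\pi'(v)$, define the concave function
\[
\phi_v(y)=c_v+\int_{\lv_2}^y\hat Q(v,z)\,dz,
\]
where $c_v$ is chosen so that $\E[\phi_v(v_2)+\hat Q(v,v_2)(v-v_2)]=\pi(v)$. Let the set of seals in $M^*$ be the closure of $\{\phi_v\}$ in $C(V_2)$, which is compact. Let the menus be
\[
K(\phi)=\Big\{\Big(q,\ \max_{y\in V_2}\,[\phi(y)-qy]\Big):q\in[0,1]\Big\}.
\]
From $K(\phi_v)$, almost every type $y$ picks $q=\hat Q(v,y)$, with $qy+t=\phi_v(y)$. So the seal $\phi_v$ again gives type $\hat v$ the payoff \eqref{eq:tangent}.

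In both cases the lines \eqref{eq:tangent} are tangent to the convex function $\pi$ at a dense set of points. By Lemma~\ref{lem:compact}, the best seal in $M^*$ gives each type $\hat v$ exactly $\pi(\hat v)$. For almost every type its own seal is optimal. Let these types use it, and let the others use any optimal seal.

\emph{Step 5: Verification.} Let $u^*$ be player 2's payoff from accepting $M^*$. The allocation is $\hat Q$, so by \eqref{eq:A1} the convex functions $u^*$ and $u$ have the same derivative on a dense set. Thus $u^*-u$ is constant. Nothing is burned under $M^*$, and expected surplus depends only on the marginals of the allocation. Hence
\[
\E[\pi+u^*]=\E[Qv_1+(1-Q)v_2]\ge\E[\pi+u].
\]
It follows that $u^*\ge u\ge U_2(\cdot|F_1,H)$, so full acceptance of $M^*$ is consistent.

Let all types propose $M^*$, and assign to every other proposal a triple that deters it at $\pi$. This is a peaceful equilibrium that meets the first robustness condition. After each proposal accepted with probability one, replace the rejection belief by the one from Lemma~\ref{lem:veto}. This preserves consistency and player 1's payoffs, and it gives the second condition.

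\subsection{Proof of Theorem \ref{thm:sharp}}\label{app:sharp}

\emph{Part (i).} Suppose that a peaceful equilibrium exists. Declaring war shows that $\pi\ge0$. In an open proposal with function $\ell$, almost every accepting type $y$ chooses $q(y)=\ell'(y)$. Type $v$ of player 1 receives $\ell(y)-q(y)(y-v)$ from her, and $y-v\ge1$.

The posteriors average to $F_1$, so some equilibrium proposal $M$ has $\E_G[v_1]\le10^{-4}$. Since it is accepted, Lemma~\ref{lem:auction}(ii) and (v) give $\ell\le\sqrt{3\cdot10^{-4}}<\eta:=0.02$. Let $v$ be a type that proposes $M$. Then
\[
0\le\pi(v)=\E[\ell(v_2)]-\E[q(v_2)(v_2-v)].
\]
So both $\pi(v)$ and $\E[q(v_2)(v_2-v)]$ are at most $\eta$. Also $\ell(3)-\ell(2)=\E[q]\le\E[\ell]\le\ell(3)$, so $\ell\ge0$.

Let $p$ be the rejection probability in the equilibrium reply to $M+0.2$. From the accepting types, both type $v$ and type $1$ collect at least $0.2(1-p)-\eta$. Type $v$ does not gain, so $0.2(1-p)\le2\eta$, that is, $p\ge0.8$. The highest rejecting type weakly prefers to reject, so the highest bid is at most $\eta+0.2$. Therefore
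\[
\pi(1)\ge0.8\times0.78-\eta>0.6 .
\]

Now take any equilibrium proposal. Its payoff $e$ is affine, with some slope $\bar q\ge0$. Acceptance implies that its function $\ell$ is at most $\hv_1=1$, so $e(1)\le1-\bar q$. Also $e(1)\le e(v)+\bar q\le\eta+\bar q$. Hence $e\le(1+\eta)/2=0.51$ on $V_1$. So $\pi\le0.51$ almost everywhere, and $\pi(1)\le0.51$ by continuity, a contradiction.

\emph{Part (ii).} In a peaceful equilibrium, a proposal that is made has $\ell(y)=\bar qy+\bar t$, where $\bar q$ and $\bar t$ are averages over the seals. Acceptance requires $\ell(0)\le0$ and $\ell(8)\le\hv_1=2$, so $\ell(2)\le1/2$. The types who make the proposal thus earn at most $2\bar q+\bar t\le1/2$ on average. But by Lemma~\ref{lem:auction}(v), declaring war gives every type at least $1-\sqrt{2\E[v_2]}>1/2$ under any belief.

\section{Proofs for the bribing and requesting models}

\subsection{Proof of Theorem \ref{thm:original}}\label{app:original}

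\emph{Part (i).} All types can accept $\bar b$ if and only if $\bar b\ge\hv_2-x(F_1,H)$ for some $H$. By Lemma~\ref{lem:auction}(iii), this is the stated lower bound. Since deviation payoffs have slope at most one, only type $\lv_1$ of player 1 needs to be checked. Let $P\ge0$ be the maximum in the statement, and let $H_a$ be $F_2$ conditioned on $v_2\ge a$. The function $g$ is continuous and nondecreasing. By Lemma~\ref{lem:auction},
\[
U_2(a|G,H_a)\le g(a),\quad\text{with equality for }G=\delta_{\lv_1}.
\]

For necessity, take $a$ and $b$ with $g(a)<b<\lv_1$. Because $U_2$ is strictly increasing where it is positive, the types who reject $b$, if they have positive mass, form an interval $[\hat a,\hv_2]$. Then $g(\hat a)\ge b$, so $\hat a>a$. Hence type $\lv_1$ earns at least $F_2(a)(\lv_1-b)$ from $b$. Letting $b\downarrow g(a)$, and using $\pi\ge0$ for the remaining values of $a$, we get $\lv_1-\bar b\ge P$.

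For sufficiency, let bribes above $\bar b$ be accepted under the on-path beliefs, and meet lower bribes with the belief $\delta_{\lv_1}$. Note that $\bar b\le\lv_1-P\le g(\hv_2)$. If $0<b<\bar b$, let $a<\hv_2$ be the smallest type with $g(a)\ge b$. Rejection by $[a,\hv_2]$ is consistent. Since $g(a)>0$, we have $\lv_1\mathcal I_2(a)<1$, so type $\lv_1$ earns zero in the auction. His total payoff is $F_2(a)(\lv_1-b)\le P$, because $b=g(a)$ or $F_2(a)=0$.

If $b\le0$ and $b<\bar b$, let all types reject. Type $\lv_1$ earns zero if $\lv_1=0$, and $\lv_1(1-W_{F_2}(1/\lv_1))$ otherwise. If this is positive, then $\tau_{F_2}(a)=1/\lv_1$ for some $a\in V_2$, and the payoff equals $\lv_1F_2(a)$. As $\mathcal I_2(a)\ge\tau_{F_2}(a)$, we have $g(a)=0$. So the payoff is again at most $P$.

\emph{Part (ii).} All types can accept $\bar r$ if and only if $\bar r\le L(\lv_2|F_1,H)$ for some $H$. By \eqref{eq:L}, the right side is largest at $H=\delta_{\lv_2}$, which gives the stated upper bound. Only type $\hv_1$ of player 1 needs to be checked. Let $R$ be the stated lower bound. By Lemma~\ref{lem:request}, a request $r>0$ that is rejected with probability $p<1$ gives this type
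\begin{equation}\label{eq:saddle}
\frac{\hv_1}{2}+(1-2p)\Big(r-\frac{\hv_1}{2}\Big),
\end{equation}
and full rejection gives him at least $\hv_1-r$.

For necessity, the request $\hv_1/2$ therefore guarantees him $\hv_1/2$. Next suppose that $F_2(\alpha)\le1/2$ and $\hv_1/2<r<\underline X(\alpha)$. A consistent rejection set $[\lv_2,\hat\alpha]$ has $\underline X(\hat\alpha)\le r$. Since $\underline X$ is nondecreasing, $p\le F_2(\alpha)$. Letting $r\uparrow\underline X(\alpha)$ in \eqref{eq:saddle} gives $\bar r\ge R$.

For sufficiency, let requests below $\bar r$ be accepted under the on-path beliefs. A request $r>\bar r\ge R$ exceeds both $\hv_1/2$ and $\underline X(\lv_2)$. If $r\le\underline X(\hv_2)$, then by continuity $r=\underline X(\alpha)$ for some $\alpha>\lv_2$. The belief $\delta_{\lv_1}$ with rejection by $[\lv_2,\alpha]$ yields $\Phi(\alpha,\underline X(\alpha))\le R$. If $r>\underline X(\hv_2)$, choose $k\in V_1$ by continuity so that
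\[
x(\delta_k,F_2)=\min\{r,\ x(\delta_{\hv_1},F_2)\}.
\]
Full rejection is consistent under $\delta_k$. Since $x(\delta_{\hv_1},F_2)\ge x(F_1,\delta_{\lv_2})\ge\bar r\ge\hv_1/2$, the highest bid is at least $\hv_1/2$. So type $\hv_1$ earns at most $\hv_1/2\le\bar r$.

\end{document}
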